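\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\title{Sylvester--Gallai Configurations and Nets\\ over Division Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Hirzebruch--Langer inequality for finite planar point sets over a wide class of division rings of characteristic zero. The class contains all finite-dimensional division algebras, the Weyl skew fields and the free skew fields. Over these rings every Sylvester--Gallai configuration is planar, and there are no $k$-nets with $k\ge5$. We also show that a $4$-net of order $m\ge 2$ exists in the quaternionic plane if and only if $m=3$ or $m=4$. In particular, the quaternionic analogue of Yuzvinsky's conjecture on $4$-nets is false.
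\end{abstract}

\section{Introduction}

A finite set $S$ in a projective space over a division ring $D$ is a \emph{Sylvester--Gallai configuration} if the line through any two points of $S$ contains a third one. Over the real numbers such a set is collinear. Serre asked whether over $\C$ it has to be planar, and Kelly \cite{Kelly} deduced the positive answer from an inequality of Hirzebruch \cite{Hir}. A stronger form of that inequality follows from the work of Langer \cite{Langer}:
\begin{equation}\label{HL}
t_2+\frac34\,t_3\ \ge\ n+\sum_{r\ge5}\frac{r(r-4)}{4}\,t_r .
\end{equation}
Here $n$ points are given in the complex plane, at most $2n/3$ of them are collinear, and $t_r$ is the number of lines containing exactly $r$ of the points.

The algebraic surfaces used in \cite{Hir,Langer} are not available when $D$ is noncommutative. Elkies, Pretorius and Swanepoel \cite{EPS} showed that over the quaternions $\HH$ a Sylvester--Gallai configuration has dimension at most three, and asked for the optimal bound. Pretorius and Swanepoel \cite{PS} asked whether a non-planar configuration exists over any division ring of characteristic zero. Later Dvir, Garg, Oliveira and Solymosi \cite{DGOS} proved a Sylvester--Gallai theorem for complex subspaces. It implies planarity when $D$ is finite-dimensional over its centre, and so for $\HH$. For infinite-dimensional $D$ a point set need not have any realization by complex subspaces: an example over the Weyl skew field is given in~\cite{KPY}.

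A related problem concerns $k$-nets. Over $\C$ one has $k\le5$ by \cite{Y1}, and in fact $k\le4$ by the results of Stipins and Yuzvinsky \cite{Stipins,Y2}; other fields are treated in \cite{KNP}. Yuzvinsky conjectured that the Hesse configuration, which has order $3$, is the only complex $4$-net. The orders $4$, $5$ and $6$ were excluded in \cite{DMWZ}, and a proof of the conjecture was announced in~\cite{BK}.

Below we establish inequality \eqref{HL}, planarity of Sylvester--Gallai configurations and the bound $k\le4$ for all division rings of characteristic zero which can be approximated by complex matrices in the sense of rank. We do not know whether this hypothesis can be dropped, so the question of \cite{PS} is answered for this class only. For the quaternions we determine the possible orders of $4$-nets completely. Besides the Hesse configuration there is a net of order $4$, and there are no nets of larger order.

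The proofs use an inner product in which the sum of the projections onto the points is scalar or nearly scalar. This normalization goes back to Barthe and Forster \cite{Barthe,Forster}, and scaling arguments of this kind were applied to incidence problems in \cite{DSW,DGOS}. The derivation of \eqref{HL} over $\C$ by splitting the norm of this sum according to lines is due to de Borbon and Panov~\cite{dBP}.

\section{Sylvester--Gallai configurations}

Points of $\PP(D^d)$ are one-dimensional right subspaces of $D^d$. For a set of points $T$ we denote by $\rk T$ the dimension of their span. A line is \emph{spanned} by $S$ if it contains at least two points of~$S$.

\begin{definition}\label{def1}
A division ring $D$ of characteristic zero is \emph{approximable} if for every finite set $S\subset\PP(D^d)$ and every $\e>0$ there are an integer $\ell\ge1$ and $\ell$-dimensional subspaces $U_p$, $p\in S$, of a complex vector space such that
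\begin{equation}\label{approx}
\Big|\dim\sum_{p\in T}U_p-\ell\rk T\Big|\le\e\ell\qquad\text{for all } T\subset S .
\end{equation}
\end{definition}

In the terminology of \cite{KY}, the matroids representable over $D$ are almost multilinear over $\C$. It is enough to find the subspaces over any field of characteristic zero. Indeed, they are then defined over a finitely generated subfield, which embeds in~$\C$.

Recall that a rank ultraproduct of the algebras $M_{\ell_j}(\C)$ is the ring of sequences of matrices $(X_j)$ modulo the sequences for which $\rk X_j/\ell_j\to0$ along a fixed ultrafilter (see \cite{AP}).

\begin{proposition}\label{examples}
The following division rings of characteristic zero are approximable:
\begin{enumerate}\itemsep=0pt
\item[$1)$] division rings which are locally finite-dimensional over the centre;
\item[$2)$] Ore skew fields of fractions of domains over a field whose finitely generated subalgebras have subexponential growth, such as the Weyl algebras and the enveloping algebras of finite-dimensional Lie algebras;
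\item[$3)$] the free skew fields over $\C$;
\item[$4)$] division rings with a unital embedding in a rank ultraproduct of complex matrix algebras.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose vectors $v_p\in D^d$ representing the points of $S$.

In the first case their coordinates lie in a division subalgebra $B$ of finite dimension $\ell$ over the centre. The subspaces $U_p=v_pB\subset B^d$ satisfy \eqref{approx} with $\e=0$.

In the second case we use a F{\o}lner argument (cf.\ \cite{Elek}). Let $R$ be the domain. Clearing denominators, we may assume that $v_p\in R^d$. For each $T\subset S$ choose a maximal independent subset $I\subset T$, and for each $p\in T\setminus I$ choose a relation
\[
v_pc=\sum_{q\in I}v_qc_q,\qquad c,c_q\in R,\quad c\ne0 .
\]
Let $W\subset R$ be the span of $1$ and all these coefficients. By the growth assumption, for any $\eta>0$ there is $N$ with $\dim W^N\ge(1-\eta)\dim W^{N+1}$. Put $\ell=\dim W^{N+1}$ and $U_p=v_pW^{N+1}$. The sum $\sum_{q\in I}U_q$ is direct. For $p\in T\setminus I$ it contains the subspace $v_pcW^N$, which has codimension at most $\eta\ell$ in $U_p$. Thus \eqref{approx} holds with $\e=|S|\eta$.

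In the last two cases we scale each $v_p$ so that one of its coordinates is $1$. The matrix $M_T$ with columns $v_p$, $p\in T$, can be written as
\begin{equation}\label{gauss}
M_T=X_T\begin{pmatrix}1_{\rk T}&0\\0&0\end{pmatrix}Y_T
\end{equation}
with $X_T$, $Y_T$ invertible over $D$. Elements of the free skew field are noncommutative rational functions. Finitely many of them can be evaluated at a common tuple of $\ell\times\ell$ matrices for a suitable $\ell$, and evaluation preserves identities \cite{KVV}. Evaluate the entries of all $M_T$, $X_T^{\pm1}$, $Y_T^{\pm1}$. By \eqref{gauss} the value of $M_T$ has rank $\ell\rk T$, so we can take for $U_p$ the column space of the value of $v_p$. In an ultraproduct we instead lift these entries to sequences of matrices, lifting $1$ to the identity matrices. Then \eqref{gauss} and the relations $X_TX_T^{-1}=1$, $Y_TY_T^{-1}=1$ hold up to errors of rank $o(\ell_j)$. Hence the column spaces satisfy \eqref{approx} for a suitable index~$j$.
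\end{proof}

We will use the following known result \cite{King,Klyachko}. Let $U_p$ be a finite family of subspaces of a finite-dimensional complex space $V$. For a non-zero subspace $W\subset V$ put
\[
\deg W=\sum_p\dim(U_p\cap W),\qquad \mu(W)=\frac{\deg W}{\dim W}.
\]
The family is \emph{stable} if $\mu(W)<\mu(V)$ whenever $0\ne W\ne V$. {\it For a stable family there is a Hermitian inner product on $V$ such that the sum of the orthogonal projections onto the $U_p$ is the scalar operator $\mu(V)$.}

The families in Definition~\ref{def1} need not be stable or semistable. The next lemma shows that their instability is negligible.

\begin{lemma}\label{frame}
Let $D$ be approximable, and let $S\subset\PP(D^3)$ consist of $n\ge3$ points, at most $2n/3$ of which are collinear. For any $\e>0$ there are an integer $\ell\ge1$, a Hermitian space of dimension at most $(3+\e)\ell$, and orthogonal projections $P_p$, $p\in S$, of rank $\ell$ in this space such that the operators $A_T=\sum_{p\in T}P_p$ satisfy
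\begin{equation}\label{twoprop}
\rk A_T\le(2+\e)\ell\quad\text{for collinear }T,\qquad\qquad \tr A_S^2\le(1+\e)\frac{n^2}{3}\,\ell .
\end{equation}
\end{lemma}

\begin{proof}
Take subspaces $U_p$ as in \eqref{approx} and let $V$ be their sum. If $B\subset S$ is a non-collinear triple, then the kernel of the map $\bigoplus_{p\in B}U_p\to V$ has dimension at most $\e\ell$. Therefore
\begin{equation}\label{basis}
\sum_{p\in B}\dim(U_p\cap W)\le\dim W+\e\ell
\end{equation}
for any subspace $W\subset V$. Our assumption gives $3|T|/n\le\rk T$ for all $T\subset S$, with equality for $T=S$. By Edmonds' description of the base polytope \cite{Edmonds}, this means that the constant function $3/n$ on $S$ is a convex combination of the indicator functions of non-collinear triples. Averaging \eqref{basis} we get
\begin{equation}\label{almost}
\deg W\le\frac n3(\dim W+\e\ell).
\end{equation}

Let $V_1$ be a subspace of least dimension among those on which $\mu$ is maximal. Repeat this choice in $V/V_1$ with the images of the $U_p$, and so on. We obtain a filtration $0=V_0\subset V_1\subset\dots\subset V_s=V$ such that the induced family in each $V_j/V_{j-1}$ is stable. Let $n_j$ be the dimension of this quotient and $\mu_j$ its slope. The degree is additive along the filtration, so
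\[
n\ge\mu_1\ge\dots\ge\mu_s\ge0,\qquad \sum_j\mu_jn_j=n\ell .
\]
Apply \eqref{almost} to $W=V_j$, where $j$ is the number of slopes exceeding $n/3$. This gives
\begin{equation}\label{excess}
\sum_{\mu_j>n/3}\Big(\mu_j-\frac n3\Big)n_j\le\frac n3\,\e\ell .
\end{equation}

Now pass to $\gr V=\bigoplus_jV_j/V_{j-1}$ and its subspaces $\gr U_p$, which still have dimension $\ell$. Equip each summand with the inner product from the result quoted above, and declare the summands orthogonal. Let $P_p$ be the projection onto $\gr U_p$. The first property in \eqref{twoprop} follows from the inclusion $\sum_{p\in T}\gr U_p\subset\gr\sum_{p\in T}U_p$. The operator $A_S$ equals $\mu_j$ on the $j$-th summand, so by \eqref{excess}
\[
\tr A_S^2=\frac n3\sum_j\mu_jn_j+\sum_j\mu_j\Big(\mu_j-\frac n3\Big)n_j\le\frac{n^2}{3}\,\ell+n\cdot\frac n3\,\e\ell .\qedhere
\]
\end{proof}

We will repeatedly use the Cauchy--Schwarz inequality for a non-zero Hermitian operator $A$,
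\begin{equation}\label{CS}
\tr A^2\ge\frac{(\tr A)^2}{\rk A}.
\end{equation}
Equality holds only if all the non-zero eigenvalues of $A$ coincide.

\begin{theorem}\label{t1}
Let $D$ be approximable, and let $S\subset\PP(D^3)$ consist of $n\ge3$ points, at most $2n/3$ of which are collinear. Then inequality \eqref{HL} holds.
\end{theorem}

\begin{proof}
We identify a spanned line $\lambda$ with the set $\lambda\cap S$. Every pair of distinct points of $S$ lies on exactly one spanned line. Hence the operators of Lemma~\ref{frame} satisfy
\[
\tr A_S^2-n\ell=\sum_{p\ne q}\tr P_pP_q=\sum_\lambda\big(\tr A_\lambda^2-|\lambda|\ell\big).
\]
By \eqref{twoprop} and \eqref{CS} we have $\tr A_\lambda^2\ge|\lambda|^2\ell/(2+\e)$. Dividing by $\ell$ and letting $\e\to0$ we obtain
\begin{equation}\label{count}
\sum_{r\ge2}\frac{r(r-2)}2\,t_r\le\frac{n^2}3-n .
\end{equation}
Since $\sum r(r-1)t_r=n(n-1)$, this is equivalent to $\sum_{r\ge2} r(r-4)t_r\le-4n$, which is \eqref{HL}.
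\end{proof}

\begin{corollary}\label{c1}
Let $S$ be a non-collinear set of $n$ points in the projective plane over an approximable division ring. Then some line contains exactly two or three points of $S$, and some point of $S$ lies on at least $n/3+1$ spanned lines.
\end{corollary}

\begin{proof}
If at most $2n/3$ points are collinear, the first claim follows from \eqref{HL}. The second follows from \eqref{count}, rewritten as $\sum_{r\ge2} rt_r\ge n(n+3)/3$. Suppose that a line contains more than $2n/3$ points, and take $q\in S$ outside it. Joining $q$ to these points gives more than $2n/3\ge n/3+1$ distinct lines. Fewer than $n/3$ points remain, so one of these lines contains only two points of~$S$.
\end{proof}

\begin{theorem}\label{t2}
Every Sylvester--Gallai configuration over an approximable division ring lies in a plane.
\end{theorem}

\begin{proof}
We follow Kelly's reduction \cite{Kelly}. Suppose that $S$ is not planar. Intersecting it with the span of four independent points, we may assume that $S$ spans $\PP(D^4)$. Project from a point $o\in S$ and apply Corollary~\ref{c1} to the image. We get a plane $\Pi\ni o$ such that the other points of $S\cap\Pi$ occupy exactly two or three lines through $o$. Each of these lines contains at least two points of $S\setminus\{o\}$.

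If there are two lines, take a point other than $o$ on each of them. The line joining these points has no third point of $S$, a contradiction.

If there are three lines, choose a basis $e,u,v$ of the subspace underlying $\Pi$ so that $e$ represents $o$ and the lines pass through $u$, $v$ and $u+v$. The points of $S\setminus\{o\}$ on them are
\[
u+ex,\qquad v+ey,\qquad u+v+ez,
\]
where $x$, $y$, $z$ run over finite sets $X,Y,Z\subset D$. Three such points are collinear if and only if $z=x+y$. Hence $X+Y\subset Z$ and $Z-Y\subset X$. For distinct $y,y'\in Y$ we get $X+(y-y')\subset X$. This is impossible for a non-empty finite set in characteristic zero.
\end{proof}

\begin{remark}
Both theorems are sharp when $D$ contains a primitive cube root of unity. The nine inflection points of the Fermat cubic then form a non-collinear Sylvester--Gallai configuration with $t_3=12$, and \eqref{HL} is an equality.
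\end{remark}

\section{Nets}

We work with nets of points. Nets of lines are obtained by projective duality, which replaces $D$ by the opposite ring.

\begin{definition}
Let $k\ge3$ and $m\ge2$. A \emph{$k$-net of order $m$} consists of disjoint sets $S_1,\dots,S_k\subset\PP(D^3)$ of $m$ points each, called classes, such that a line meeting two classes meets every class in exactly one point. Such a line is called a \emph{block}.
\end{definition}

A net has $n=km$ points and $m^2$ blocks. A line contains at most $\max(k,m)$ of its points, and this number is less than $2n/3$.

\begin{theorem}\label{t3}
If a $k$-net exists over an approximable division ring, then $k\le4$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{frame} to $S=S_1\cup\dots\cup S_k$. Two points either belong to the same class or lie on a unique block, so
\begin{equation}\label{netsum}
\tr A_S^2=\sum_{i=1}^k\tr A_{S_i}^2+\sum_{\text{blocks }\lambda}\big(\tr A_\lambda^2-k\ell\big).
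\end{equation}
By \eqref{CS} we have $\tr A_{S_i}^2\ge m^2\ell/(3+\e)$ and $\tr A_\lambda^2\ge k^2\ell/(2+\e)$. In the limit $\e\to0$ we get
\[
\frac{k^2m^2}{3}\ge\frac{km^2}{3}+m^2\,\frac{k(k-2)}2 ,
\]
that is $k\le4$.
\end{proof}

We turn to $4$-nets over the quaternions. The twelve lines of the Hesse configuration give, by duality, a $4$-net of order $3$ over $\C\subset\HH$. The next example has no complex realization, by \cite{DMWZ}. We write $\mathbf i,\mathbf j,\mathbf k$ for the quaternion units.

\begin{proposition}\label{order4}
The sets
\[
S_1=\{(1,\pm1,\pm1)\},\quad S_2=\{(1,\pm\mathbf i,\pm\mathbf j)\},\quad
S_3=\{(1,\pm\mathbf j,\pm\mathbf k)\},\quad S_4=\{(1,\pm\mathbf k,\pm\mathbf i)\},
\]
with independent signs, form a $4$-net of order $4$ in $\PP(\HH^3)$.
\end{proposition}

\begin{proof}
Up to sign, the ratios $x_2x_1^{-1}$, $x_3x_1^{-1}$ and $x_3x_2^{-1}$ take on the four classes the values
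\[
(1,\mathbf i,\mathbf j,\mathbf k),\qquad(1,\mathbf j,\mathbf k,\mathbf i),\qquad(1,\mathbf k,\mathbf i,\mathbf j)
\]
respectively. Two points of one class agree in one of these ratios, so they span a line $x_r=qx_s$. By the lists above this line meets no other class.

The line through $(1,1,1)$ and $(1,\mathbf i,\mathbf j)$ contains the points
\[
\big(1,\ 1+(\mathbf i-1)\tau,\ 1+(\mathbf j-1)\tau\big),\qquad\tau\in\HH .
\]
For $\tau=\frac12(1+\mathbf i+\mathbf j+\mathbf k)$ this is $(1,-\mathbf j,-\mathbf k)\in S_3$, and for $\tau=\frac12(1+\mathbf i+\mathbf j-\mathbf k)$ it is $(1,\mathbf k,-\mathbf i)\in S_4$.

Sign changes of the coordinates preserve each class and act transitively on $S_1$. Conjugations of all the coordinates by $1,\mathbf i,\mathbf j,\mathbf k$ are collineations which preserve each class, fix $S_1$ pointwise and act transitively on $S_2$. Therefore each of the $16$ lines joining $S_1$ to $S_2$ meets every class, and it does so in exactly one point. Distinct lines share at most one point, so these lines cover all the $16$ pairs of points from any two classes.
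\end{proof}

\begin{theorem}\label{t4}
A $4$-net of order $m\ge2$ exists in $\PP(\HH^3)$ if and only if $m=3$ or $m=4$.
\end{theorem}

\begin{proof}
Existence has been shown. Let $S=S_1\cup\dots\cup S_4$ be a $4$-net of order $m$. Put $n=4m$ and $M=\max(4,m)$, and represent the points by unit vectors $v_p\in\HH^3$. We use the inner product $\operatorname{Re}\tr XY$ on quaternionic Hermitian matrices.

First we make the normalization of Lemma~\ref{frame} exact. Consider the function $F(g)=\sum_p\log|gv_p|$ on $SL_3(\HH)$. Write $g=h'\diag(e^{y_1},e^{y_2},e^{y_3})h$ with unitary $h,h'$, where $y_1\ge y_2\ge y_3$ and $y_1+y_2+y_3=0$. By compactness there is $\delta\in(0,1)$ with the following property. For any unitary $h$, at most $M$ of the vectors $hv_p$ have first coordinate of modulus less than $\delta$, and at most one has both of its first two coordinates of modulus less than $\delta$. Hence
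\begin{align*}
F(g)-n\log\delta&\ge(n-M)y_1+(M-1)y_2+y_3\\
&=\Big(\frac{2n}3-M\Big)(y_1-y_2)+\Big(\frac n3-1\Big)(y_2-y_3).
\end{align*}
Both coefficients are positive, so $F$ attains its minimum. After a change of coordinates and a rescaling of the $v_p$, the minimum is at $g=1$. Differentiating along traceless Hermitian matrices, we find that the projections $P_p=v_pv_p^*$ satisfy $A_S=\frac n3I$.

Identity \eqref{netsum} holds for these projections with $\ell=1$. Its left-hand side is $16m^2/3$. By \eqref{CS} its right-hand side is at least $4m^2/3+4m^2$, which is the same number. So all the estimates are equalities:
\begin{equation}\label{tight}
A_{S_i}=\frac m3I,\qquad P_a+P_b+P_c+P_d=2\Pi_\lambda .
\end{equation}
Here $\lambda=(a,b,c,d)\in S_1\times S_2\times S_3\times S_4$ is any block, and $\Pi_\lambda$ is the projection onto its span. In particular each class spans $\HH^3$, so $m\ge3$.

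Put $\sigma(p,q)=\big(1-|v_p^*v_q|^2\big)^{1/2}$. Comparing the norms of $P_a+P_b$ and $2\Pi_\lambda-P_c-P_d$, and likewise for the other two pairings, we get
\begin{equation}\label{opposite}
\sigma(a,b)=\sigma(c,d),\qquad\sigma(a,c)=\sigma(b,d),\qquad\sigma(a,d)=\sigma(b,c).
\end{equation}
Pairing the second relation in \eqref{tight} with $P_a$ gives
\begin{equation}\label{sum2}
\sigma(a,b)^2+\sigma(a,c)^2+\sigma(a,d)^2=2 .
\end{equation}

We claim that these quantities do not depend on the block. For a line which misses $S_1\cup S_2$ and is given by a linear functional $z$, put
\[
R(z)=\prod_{p\in S_1}|z(v_p)|\Big/\prod_{p\in S_2}|z(v_p)| .
\]
Let the line pass through $c\in S_3$ and not be a block. For each block $(a,b,c,d)$ through $c$, the restriction of $z$ to the span of the block is non-zero and vanishes on $v_c$. Hence
\begin{equation}\label{ratio}
\frac{|z(v_a)|}{|z(v_b)|}=\frac{\sigma(a,c)}{\sigma(b,c)} .
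\end{equation}
The blocks through $c$ match the points of $S_1$ with those of $S_2$, so $R(z)$ depends only on $c$. The line through two points of $S_3$ is not a block, so this value is the same number $\alpha$ for all $c\in S_3$. In the same way $R$ has a constant value $\beta$ on the lines through points of $S_4$ which are not blocks.

Fix a block $\lambda=(a,b,c,d)$, and let $R_\lambda$ be the product $R$ with the factors for $a$ and $b$ removed. It is continuous and positive near the line $\lambda$. Let a line tend to $\lambda$ inside the pencil through $c$, and then inside the pencil through $d$. By \eqref{ratio} and its analogue for $d$,
\[
\alpha=R_\lambda(\lambda)\frac{\sigma(a,c)}{\sigma(b,c)},\qquad
\beta=R_\lambda(\lambda)\frac{\sigma(a,d)}{\sigma(b,d)} .
\]
Together with \eqref{opposite} this gives $\sigma(a,c)^2/\sigma(a,d)^2=\alpha/\beta$. Permuting the classes, we see that all the ratios of the three terms in \eqref{sum2} are independent of $\lambda$. The claim follows.

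Thus $|v_p^*v_q|^2$ is constant for $p\in S_i$, $q\in S_j$, $i\ne j$. The sum of these $m^2$ numbers is $\tr A_{S_i}A_{S_j}=m^2/3$, so each of them is $1/3$. It follows that the four real spaces
\[
E_i=\operatorname{span}\Big\{P_p-\frac13I:\ p\in S_i\Big\}
\]
are mutually orthogonal. They lie in the space of traceless Hermitian matrices, which has dimension $14$. Hence one of them, say $E_1$, has dimension at most $3$. The projections $P_p$, $p\in S_1$, then span a space of dimension at most $4$.

Suppose that $m\ge5$. Choose non-collinear points $p_1,p_2,p_3\in S_1$ and a fourth point $q\in S_1$. The image of a real linear combination of $P_{p_1},P_{p_2},P_{p_3}$ is spanned by those $p_j$ whose coefficients are non-zero. So $P_q$ is not such a combination, and these four projections form a basis of the span. For any further point $q'\in S_1$ we can therefore write
\[
P_{q'}-\gamma P_q=\gamma_1P_{p_1}+\gamma_2P_{p_2}+\gamma_3P_{p_3},\qquad\gamma\ne0 .
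\]
The image of the left-hand side is the line $qq'$, so this line is a side of the triangle $p_1p_2p_3$. At most one side passes through $q$. Hence all the points $q'$ lie on the same side, which then contains $m-1$ points of $S_1$. Pairing $A_{S_1}=\frac m3I$ with the projection onto this side gives $m-1\le2m/3$. This contradicts $m\ge5$.
\end{proof}

\begin{remark}
The same proof applies over $\C$. There the traceless Hermitian matrices form a space of dimension $8$, so some $E_i$ has dimension at most $2$, and only $m=3$ survives. This agrees with the statement announced in~\cite{BK}. For the net of Proposition~\ref{order4} each $E_i$ has dimension~$3$.
\end{remark}

\section{Concluding remarks}

The question of Pretorius and Swanepoel remains open for arbitrary division rings of characteristic zero. By Theorem~\ref{t2} and Proposition~\ref{examples}, a ring carrying a non-planar Sylvester--Gallai configuration cannot embed in a rank ultraproduct of complex matrix algebras. By Theorem~\ref{t3} the same holds for a ring carrying a $5$-net.

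Theorem~\ref{t4} determines the orders of quaternionic $4$-nets, but we have not shown that the net of Proposition~\ref{order4} is projectively unique. It is also natural to ask which orders occur over division algebras of higher degree, and in the octonionic plane.

\end{document}
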